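\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\kk}{\mathbf k}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Double constructions over operads]{Double constructions over operads, their duality and their higher homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai showed that double constructions of Frobenius algebras and of Connes cocycles are equivalent to antisymmetric infinitesimal bialgebras and to dendriform D-bialgebras, and he observed an analogy between the two theories. We turn this analogy into an equivalence of categories, valid for cyclic and anticyclic operads of any arity. We then find how far his theorem extends up to homotopy. For associative algebras, Lie algebras and all their iterated splittings, strongly homotopy double constructions resolve the corresponding bialgebras along trees. In the associative case this is optimal: the statement fails in loop order one. In the Lie case it holds in every loop order. In particular the properad of pre-Lie bialgebras is Koszul, and that of dendriform D-bialgebras is not.
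\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over a field $\kk$ of characteristic zero, and algebras need not have a unit. Our starting point is the following pair of notions.

\begin{defn}
Let $A$ be a vector space and $\ve=\pm1$. Give $A\oplus A^*$ the form
\begin{equation}\label{form}
\langle x+a^*,y+b^*\rangle=a^*(y)+\ve\, b^*(x).
\end{equation}
Consider an associative product on $A\oplus A^*$ for which $A$ and $A^*$ are subalgebras. It is a \emph{double construction of Frobenius algebra} if $\ve=1$ and $\langle uv,w\rangle=\langle u,vw\rangle$. It is a \emph{double construction of Connes cocycle} if $\ve=-1$ and $\langle uv,w\rangle+\langle vw,u\rangle+\langle wu,v\rangle=0$.
\end{defn}

\subsection{Double constructions and bialgebras}
Bai \cite[Corollary 2.2.6 and Theorem 4.2.4]{B1} proved that these two structures are equivalent to antisymmetric infinitesimal (ASI) bialgebras and to dendriform D-bialgebras respectively. The first equivalence also appears in the work of Zhelyabin \cite{Z} and Aguiar \cite{A}. The Lie counterparts are Lie bialgebras and pre-Lie bialgebras \cite{B2}. The scheme has since been carried out for many other kinds of algebras; see \cite{HLLZ,ZQZ} for recent cases. Ward \cite[Corollary 9.8]{W} showed that the formal passage from Manin triples to bialgebras works for cyclic operads in general, and we claim no novelty for that step. We strengthen Bai's results in two other directions.

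\subsection{Duality}
In \cite[Section 5]{B1} the two theories are compared in a table, in which symmetry and antisymmetry change places. This analogy is called a duality there. We prove that it comes from an equivalence of categories.

A cyclic or anticyclic operad $\cP$ has a splitting $\cP'$ of the opposite type. The splittings of $\As$ and $\Lie$ are the dendriform and pre-Lie operads. Call a $\cP$-bialgebra $X=X_0\oplus X_1$ \emph{conical} if its operations with $m$ outputs have degree $m-1$ and commute with a given isomorphism $d:X_0\to X_1$ (Definition \ref{conical}).

\begin{theorem}\label{A}
Let $\cP$ be a cyclic or anticyclic operad whose generators have arity at least two. Then $A\mapsto A\oplus dA$ is an equivalence from the category of $\cP'$-bialgebras to the category of conical $\cP$-bialgebras. It matches double constructions and solutions of the Yang--Baxter equations, and reverses the symmetry of both.
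\end{theorem}

Thus a dendriform D-bialgebra is the same thing as an ASI bialgebra $X_0\oplus X_1$ with a product of degree $0$, a coproduct of degree $1$, and an isomorphism $X_0\to X_1$ which is a derivation and a coderivation.

The closest earlier result is due to Hou \cite{H}. He obtains ASI bialgebras and solutions of the Yang--Baxter equation by tensoring dendriform D-bialgebras with quadratic perm algebras. Our functor is such a tensor product; we identify its image and invert it, for every $\cP$. Splittings of operads and their description by a doubled algebra come from \cite{BBGN,GuK}. The anticyclic structure behind the change of sign is Chapoton's \cite{C}.

\subsection{Double constructions up to homotopy}
Let $\cP_0$ be $\As$ or $\Lie$, and put $\cP_{n+1}=\cP_n'$. Replacing the product on $A\oplus A^*$ by an $A_\infty$- or $L_\infty$-structure gives strongly homotopy double constructions for $\cP_n$. They are the algebras over a free differential graded properad $K_n$, which is a complex of directed graphs. For $\cP_0=\As$, Bai's theorem identifies $H_0(K_0)$ and $H_0(K_1)$ with the properads of ASI bialgebras and of dendriform D-bialgebras. Its homotopy version would say that there is no higher homology. We determine how far this is true.

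\begin{theorem}\label{B}
Let $n\ge0$. Then $H_0(K_n)$ is the properad of $\cP_n$-bialgebras, and the following hold.
\begin{enumerate}
\item For $\cP_0=\As$ and for $\cP_0=\Lie$, we have $H_{>0}(K_n)=0$ in loop order zero.
\item For $\cP_0=\Lie$, we have $H_{>0}(K_n)=0$ in every loop order.
\item For $\cP_0=\As$, we have $H_1(K_n)\ne0$ in loop order one.
\end{enumerate}
Moreover the dioperad of $\cP_n$-bialgebras is always Koszul, and their properad is Koszul if and only if $\cP_0=\Lie$.
\end{theorem}

For $n=0$ much is known. The Lie case is due to Gan \cite{G}, Markl and Voronov \cite{MaV} and Vallette \cite{V}, and we quote it; homotopy Manin triples were introduced by Kravchenko \cite{Kr}. In the associative case $K_0$ was described by Quesney \cite{Q}, and Merkulov \cite{M} proved by deformation theory that the properad is not Koszul. Part (3) gives a direct proof with the least possible loop order. Koszulness of the ASI dioperad is listed as unknown in \cite{T}, but it is within reach of Khoroshkin's sufficient conditions \cite{Kh1,Kh2}, so we do not claim it as new. Our filtration by the branches of a path follows the same idea as his first criterion. To our knowledge, (2) and (3) are new for every $n\ge1$.

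Section 2 sets up double constructions over an operad, and Section 3 proves Theorem \ref{A}. Section 4 proves the vanishing statements of Theorem \ref{B}. Section 5 produces the class in loop order one and compares the four bialgebras of \cite{B1}. All algebras and bialgebras are finite-dimensional.

\section{Double constructions over an operad}

\subsection{Graphs and admissible orientations}
Graphs are finite. They may have multiple edges, self-loops and labelled \emph{hairs}, which are half-edges with a free end. The \emph{loop order} is the first Betti number. We write $H_z$ for the set of half-edges at a vertex $z$, and $\Gamma/e$ and $\Gamma\setminus e$ for contraction and deletion of an edge. If $e$ is not a self-loop, $\Gamma$ is a \emph{splitting} of $\Gamma/e$. A \emph{functor} on graphs consists of vector spaces $N(\Gamma)$ and splitting maps $N(\Gamma/e)\to N(\Gamma)$ which commute with each other and with isomorphisms.

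\begin{defn}
Suppose that each hair is declared an input or an output. An orientation of the edges is \emph{admissible} if it has no directed cycle and no source or sink. The second condition means that every vertex has an incoming and an outgoing half-edge. Let $O(\Gamma)$ have the admissible orientations as a basis. The splitting map sends an orientation to the sum of its admissible extensions.
\end{defn}

Splitting creates no directed cycle, and contraction creates no source or sink. Hence $O$ is a functor.

\subsection{Double constructions and bialgebras}
Fix $\ve=\pm1$. Let $E(I)$ be vector spaces indexed functorially by the finite sets $I$ with $|I|\ge3$. A \emph{decorated tree} has an element of $E(H_z)$ at each vertex $z$ and a reference direction on each edge. Reversing a reference direction multiplies it by $\ve$. Let $R$ be a set of linear combinations of decorated trees, each with a fixed set of hairs. Then $(E,R,\ve)$ presents an operad $\cP$, which is cyclic for $\ve=1$ and anticyclic for $\ve=-1$ \cite{GeK}.

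Let $D$ have a nondegenerate $\ve$-symmetric form, and let $u_i$, $u^i$ be bases with $\langle u^i,u_j\rangle=\delta_{ij}$. Suppose each $p\in E(I)$ acts as a multilinear form on $D^I$, linearly and equivariantly in $p$. A decorated tree is evaluated by inserting $\sum u^i\otimes u_i$ at the tail and head of each edge. If all relations evaluate to zero, $D$ is a \emph{Frobenius $\cP$-algebra}. For $\As$ and $\Lie$ the forms are $\langle uv,w\rangle$ and $\langle[u,v],w\rangle$.

\begin{defn}
A \emph{double construction} for $\cP$ is a Frobenius $\cP$-algebra structure on $A\oplus A^*$, with the form \eqref{form}, such that every $p$ vanishes on $A$ and on $A^*$. Equivalently, $A$ and $A^*$ are subalgebras.

A \emph{$\cP$-bialgebra} is a space $A$ with operations
\[
p_J:A^{\otimes J}\to A^{\otimes(I\setminus J)},\qquad p\in E(I),\quad \emptyset\ne J\subsetneq I,
\]
linear and equivariant in $p$, subject to the following identities. Take a relation and divide its hairs into inputs and outputs. Replace each tree by the sum of the composites given by its admissible orientations, with a factor $\ve$ for each edge that runs against its reference direction. The result must be zero. Morphisms are linear maps commuting with all $p_J$.
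\end{defn}

\begin{prop}[cf.\ \cite{W}]\label{formal}
Double constructions on $A\oplus A^*$ correspond bijectively to $\cP$-bialgebra structures on $A$.
\end{prop}

\begin{proof}
Let $p_J$ be the restriction of $p$ to $A^J\times(A^*)^{I\setminus J}$. These restrictions determine $p$. For dual bases $e_i$, $e_i^*$, the tensor on an edge is $\sum e_i^*\otimes e_i+\ve\, e_i\otimes e_i^*$. So a tree evaluates to the sum over all its orientations, and the terms with a source or a sink vanish.
\end{proof}

By \cite[Corollary 2.2.6]{B1}, $\As$-bialgebras are ASI bialgebras.

\section{Splitting and duality}

\subsection{The splitting of an operad}
Let $W(I)$ be spanned by symbols $[h]$, $h\in I$, with the single relation $\sum_h[h]=0$. We call $[h]$ the \emph{mark} at $h$. Let $W(\Gamma)$ be $\bigotimes_zW(H_z)$ together with reference directions on the edges, where reversing a direction changes the sign.

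Suppose a vertex marked at $h$ is split into $z_1\ni h$ and $z_2$. We keep the mark of $z_1$, mark $z_2$ at the new edge, and direct this edge from $z_2$ to $z_1$. The relation $\sum[h]$ goes to a sum of two terms. In both, the two ends of the new edge are marked, and its directions are opposite, so they cancel. Hence $W$ is a functor. Splitting $[h]$ into a tree gives the tree with all marks pointing toward $h$.

The \emph{splitting} $\cP'$ of $\cP$ has sign $-\ve$, generators $E(I)\otimes W(I)$, and relations $\rho\otimes[h]$. Here $\rho\in R$, $h$ is a hair of $\rho$, and every tree in $\rho$ is marked toward $h$. As an ordinary operad, this is the splitting of \cite{BBGN,GuK}.

Let $\omega$ be a nondegenerate $(-\ve)$-symmetric form on $V$. Let $dV$ be a second copy of $V$, and put $d^2=0$. Give $D=V\oplus dV$ the $\ve$-symmetric form for which $V$ and $dV$ are isotropic and
\[
\langle da,b\rangle=\omega(a,b)=-\langle a,db\rangle .
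\]

\begin{lemma}\label{cone}
The formula $(p\otimes[h])(a_1,\dots,a_m)=p(a_1,\dots,da_h,\dots,a_m)$ gives a bijection between Frobenius $\cP'$-structures on $V$ and Frobenius $\cP$-structures on $D$ such that
\begin{enumerate}
\item[(a)] $p$ vanishes on homogeneous arguments unless exactly one lies in $dV$;
\item[(b)] $\sum_hp(u_1,\dots,du_h,\dots,u_m)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given (a), condition (b) has content only when all $u_i$ lie in $V$, and then it says $\sum_h[h]=0$. So the formula is a bijection on families of forms.

If $\omega(t^i,t_j)=\delta_{ij}$, the tensor on an edge is $\sum dt^i\otimes t_i-t^i\otimes dt_i$. Each edge therefore supplies one argument in $dV$, and each vertex needs exactly one. A tree has one more vertex than it has edges, so it vanishes unless exactly one hair $h$ receives an argument in $dV$. In that case the only nonzero term is the one with all marks pointing toward $h$. Its sign is the sign prescribed in $W$. Hence $\rho$ holds in $D$ if and only if all $\rho\otimes[h]$ hold in $V$.
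\end{proof}

\begin{exam}
For $\cP=\As$, condition (a) says that $V$ is a subalgebra and $D=V\ltimes V^*$. Condition (b) says that $\omega$ is a Connes cocycle. The dendriform products are given by $d(a\succ b)=a\cdot db$ and $d(a\prec b)=da\cdot b$. So the double constructions for $\As'$ are those of Connes cocycles, and $\As'$-bialgebras are dendriform D-bialgebras by \cite[Theorem 4.2.4]{B1}. In the same way, $\Lie'$-bialgebras are the pre-Lie bialgebras of \cite{B2}.
\end{exam}

\subsection{Conical bialgebras}

\begin{defn}\label{conical}
A \emph{conical} $\cP$-bialgebra is a $\cP$-bialgebra $X=X_0\oplus X_1$ with a map $d$ that sends $X_0$ isomorphically onto $X_1$ and kills $X_1$. We require that every operation with $m$ outputs raises degree by $m-1$ and commutes with $d$. Here $d$ acts on a tensor power as the sum over the factors, without signs. Morphisms must preserve degree and commute with $d$.
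\end{defn}

\begin{theorem}\label{duality}
The assignment $A\mapsto A\oplus dA$ is an equivalence from $\cP'$-bialgebras to conical $\cP$-bialgebras. If $V$ is the double of $A$, then $V\oplus dV$ is the double of $A\oplus dA$.
\end{theorem}

\begin{proof}
Put $V=A\oplus A^*$, $X=A\oplus dA$ and $Y=A^*\oplus dA^*$. Then $X$ and $Y$ are complementary isotropic subspaces of $V\oplus dV$, so $Y=X^*$. The degree $i$ part of $Y$ is dual to $X_{1-i}$, and $d|_Y$ is minus the transpose of $d|_X$.

Under Lemma \ref{cone}, all $p\otimes[h]$ vanish on $A$ if and only if all $p$ vanish on $X$. The same holds for $A^*$ and $Y$. Consider $p_J$ with $m$ outputs, on inputs of total degree $s$. By (a), its value pairs only with elements of $Y^{\otimes m}$ of degree $1-s$, so this value has degree $s+m-1$. Thus (a) is the condition on degrees. Condition (b) says that $p_J$ commutes with $d$.

By Proposition \ref{formal}, we obtain a bijection between $\cP'$-bialgebra structures on $A$ and conical structures on $X$. Every conical bialgebra has this form, with $A=X_0$. Finally, the graded maps commuting with $d$ are the maps $f\oplus f$. The homogeneous components of $p_J$ are the operations $(p\otimes[h])_J$, up to fixed signs. So $f\oplus f$ is a morphism if and only if $f$ is.
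\end{proof}

\subsection{The Yang--Baxter equations}
A $\cP$-algebra is a $\cP$-bialgebra whose operations with several outputs vanish. Its double is $A\ltimes A^*$. The graph of a linear map $r:A^*\to A$ is isotropic exactly when the tensor $r$ is $(-\ve)$-symmetric. Such an $r$ \emph{solves the Yang--Baxter equation for $\cP$} if its graph is a subalgebra, that is, if
\[
\sum_h p\bigl(r(a_1^*),\dots,a_h^*,\dots,r(a_m^*)\bigr)=0
\]
for all $p$, where $r$ is applied to every argument except the $h$th. Then $A$ and the graph of $r$ form a double construction. For $\As$ and $\As'$ we recover the associative Yang--Baxter equation and the $D$-equation, in their $\mathcal O$-operator forms \cite[Theorems 2.4.7 and 4.4.11]{B1}.

\begin{coro}
Let $A$ be a $\cP'$-algebra. The solutions for $\cP'$ in $A$, which are $\ve$-symmetric, correspond bijectively to those solutions for $\cP$ in $A\oplus dA$ that preserve degree and commute with $d$. The latter are $(-\ve)$-symmetric.
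\end{coro}

\begin{proof}
Keep the notation of the last proof. By Lemma \ref{cone}, $L\mapsto L\oplus dL$ is a bijection from the isotropic subalgebras complementary to $A$ onto the graded $d$-stable isotropic subalgebras complementary to $X$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Strongly homotopy double constructions}

\subsection{The graph complex}
In the \emph{associative case} our graphs are ribbon graphs, so each $H_z$ has a cyclic order. In the \emph{Lie case} they have no extra structure. A graph is \emph{stable} if all its vertices are at least trivalent. Its \emph{degree} is $\sum_z(|H_z|-3)$ and its \emph{weight} is $\sum_z(|H_z|-2)$. For a functor $N$, put
\[
C(N)=\bigoplus_{\Gamma\ \mathrm{stable}}\bigl(\mathrm{or}(\Gamma)\otimes N(\Gamma)\bigr)_{\mathrm{Aut}\,\Gamma}.
\]
Here $\mathrm{or}(\Gamma)$ is the orientation line of Kontsevich's graph complex for cyclic $A_\infty$- or $L_\infty$-algebras \cite{Ko}. The differential $\partial$ is the sum over all splittings. It lowers degree by one and preserves weight and loop order.

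We need only two facts about signs. The orientation line is multiplicative when edges are cut. In the associative case trivalent graphs are canonically oriented, and the two splittings of a four-valent vertex then have opposite signs; this is the associative law.

The generators of the cyclic $A_\infty$ or $L_\infty$ operad are the one-vertex trees. Tensor them with $W^{\otimes n}$, and let the differential act through the splitting maps. A \emph{strongly homotopy double construction} for $\cP_n$ on a complex $A$ is an action of this differential graded operad on $A\oplus A^*$ by forms that vanish on $A$ and on $A^*$. By the proof of Proposition \ref{formal}, these structures are the algebras over the free differential graded properad
\[
K_n=C(O\otimes W^{\otimes n})\qquad\text{(connected graphs).}
\]
Its generators of degree $0$ are the operations of a $\cP_n$-bialgebra, and the boundaries of its generators of degree $1$ are the defining identities. So $H_0(K_n)$ is the properad of $\cP_n$-bialgebras.

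\subsection{Deletion and contraction}
Let $Y$ be a connected subgraph which is followed through splittings. Let $W_Y(\Gamma)$ be $W(\Gamma)$ with the factors of the vertices and edges of $Y$ left out. If splitting a vertex of $Y$ creates a vertex outside $Y$, that vertex is marked at the new edge.

For $O$, the next lemma is a linear form of the deletion--contraction rule for bipolar orientations \cite{GZ}. Its graphs need not be stable.

\begin{lemma}\label{dc}
Let $e$ be a directed edge, not a self-loop, and suppose each end of $e$ carries another half-edge. For $N=O$ and $N=W$ there is an exact sequence
\[
0\to N(\Gamma/e)\to N(\Gamma)\xrightarrow{\ \delta_e\ }N(\Gamma\setminus e)\to0,
\]
and $\delta_e$ commutes with the splittings that create other edges. The same holds for $N=W_s$, where $s$ is a vertex, with no condition on the half-edges at $s$.
\end{lemma}

\begin{proof}
Let $z,z'$ be the ends of $e$. For $W$, let $\delta_e$ kill the marks on $e$. Its kernel is spanned by the terms in which $z$ or $z'$ is marked at $e$, and this is the image of $W(\Gamma/e)$. If $a=\dim W(H_z)$ and $b=\dim W(H_{z'})$, the local factor of this image has dimension $a+b-1$. So has the factor of the merged vertex, and the splitting map is therefore injective. For $W_s$ with $z'=s$, the local sequence is $0\to\kk[e]\to W(H_z)\to W(H_z\setminus e)\to0$.

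For $O$, let $\delta_e$ restrict an orientation to $\Gamma\setminus e$ if the restriction is admissible, and send it to zero otherwise. We insert the sign $-1$ when the orientation reverses $e$. Now fix an orientation $o$ of the edges other than $e$.

Suppose $o$ is admissible on $\Gamma\setminus e$. If no directed path joins $z$ and $z'$, then $o$ is admissible on $\Gamma/e$ and both directions of $e$ are admissible. If there is such a path, then $o$ is not admissible on $\Gamma/e$ and exactly one direction of $e$ is admissible. The three terms have dimensions $(1,2,1)$ or $(0,1,1)$, and the sequence is exact.

Suppose $o$ is not admissible on $\Gamma\setminus e$. If it is admissible on $\Gamma/e$, then at $z$ or $z'$ all half-edges other than $e$ point the same way. This forces the direction of $e$, and that direction is admissible. Conversely, suppose an extension $z\to z'$ is admissible. Then $e$ is the only exit from $z$ or the only entrance to $z'$, so contracting $e$ creates no directed cycle. The dimensions are $(1,1,0)$ or $(0,0,0)$.

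Finally, compose $\delta_e$ with a splitting that creates $e'$. In either order we get the signed sum over the directions of $e'$ that are admissible on $\Gamma\setminus e$.
\end{proof}

The lemma fails for self-loops, so on a cycle we modify both functors. Let $\cC$ be a directed cycle whose vertices are at least trivalent.

Mark all vertices of $\cC$ forward along $\cC$, or all backward. This gives a subfunctor $W_\cC\oplus W_\cC$ of $W$. The sum is direct for a self-loop, and hence in general by Lemma \ref{dc}. Let $\widetilde W$ be the quotient.

Let $\widetilde O(\Gamma)$ have a basis consisting of the admissible orientations together with the orientations which follow $\cC$ and are admissible on $\Gamma/\cC$. A splitting map again sums over the extensions that lie in the basis. The conditions on directed cycles pass to splittings, and the absence of sources and sinks in $\Gamma$ and $\Gamma/\cC$ passes to contractions. So $\widetilde O$ is a functor, and there is an exact sequence
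\begin{equation}\label{ext}
0\to O(\Gamma)\to\widetilde O(\Gamma)\to O(\Gamma/\cC)\to0 .
\end{equation}

\begin{lemma}\label{dc2}
Let $N=O$ or $W$, and let $e$ be an edge of $\cC$. There is an exact sequence $0\to\widetilde N(\Gamma/e)\to\widetilde N(\Gamma)\to N(\Gamma\setminus e)\to0$, compatible with the other splittings. If $e$ is a self-loop, the first term is read as zero.
\end{lemma}

\begin{proof}
We use the same formulas for $\delta_e$. They kill $W_\cC\oplus W_\cC$ and make sense on $\widetilde O$. For the same reasons as before, they vanish on $\widetilde N(\Gamma/e)$ and commute with the other splittings. If $e$ is not a self-loop, creating $e$ is an isomorphism on $W_\cC$ and on $O(\Gamma/\cC)$, so exactness follows from Lemma \ref{dc}. If $e$ is a self-loop, then $\widetilde W(\Gamma)=W(\Gamma\setminus e)$. Also $O(\Gamma)=0$ and $\Gamma/\cC=\Gamma\setminus e$, so $\widetilde O(\Gamma)=O(\Gamma\setminus e)$.
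\end{proof}

For a set of edges $Z$ and $F\subset Z$, put $\Gamma_F=\Gamma/(Z\setminus F)$.

\begin{lemma}\label{free}
Let $Z$ be a forest, and suppose each of its vertices carries a half-edge outside $Z$. Then $N=O$ or $W$ has a filtration with
\[
\operatorname{gr}N(\Gamma)=\bigoplus_{F\subset Z}N(\Gamma_F\setminus F).
\]
It is natural for splittings away from $Z$. A splitting that adds an edge to $Z$ maps each summand identically to the summand with the same $F$. The same holds for $W_s$, with no condition at $s$. For $Z=\cC$, the functor $\widetilde N$ has such a filtration, with the sum taken over $F\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $N_j(\Gamma)$ be the sum of the images of the $N(\Gamma_F)$ with $|F|\le j$. By repeated use of Lemma \ref{dc}, the quotient of $N(\Gamma_F)$ by the images of the $N(\Gamma_{F\setminus e})$, $e\in F$, is $N(\Gamma_F\setminus F)$. This gives natural surjections
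\[
\bigoplus_{|F|=j}N(\Gamma_F\setminus F)\to N_j(\Gamma)/N_{j-1}(\Gamma).
\]
The same lemma gives $\dim N(\Gamma)=\sum_F\dim N(\Gamma_F\setminus F)$, so they are bijective. For the cycle, use Lemma \ref{dc2} until one edge has been deleted, and Lemma \ref{dc} afterwards.
\end{proof}

We call the edges of $F$ \emph{frozen}.

\subsection{Paths and lollipops}
A \emph{path} runs from one hair to another without repeating a vertex. A \emph{lollipop} starts at a hair, follows a possibly empty \emph{stem}, and ends in a directed cycle. A \emph{branch} of a path, cycle or lollipop is a half-edge at one of its vertices that does not belong to it.

\begin{lemma}\label{slide}
Consider the complex spanned by the stable paths with a fixed set $B$ of branches, where the differential lengthens the path. In the associative case, fix the order of the branches on each side. The homology of this complex is concentrated in degree zero. In the Lie case the same holds for lollipops.
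\end{lemma}

\begin{proof}
We allow coefficients in any functor with one-dimensional values and invertible splitting maps, and induct on $|B|$. If $B$ is empty there is a single graph, of degree zero.

Otherwise choose $b\in B$. In the associative case, take $b$ first on its side as seen from the initial hair. Erase $b$, smooth a bivalent vertex if one appears, and filter by the number of vertices of the resulting graph $\Gamma_0$.

For fixed $\Gamma_0$, the branch $b$ sits at a vertex, which adds one to the degree, or on an edge or terminal hair, which adds nothing. These positions are the cells of a connected graph with an open end at the initial hair. In the Lie case this graph is the whole path or lollipop. In the associative case it is one side of the path, up to the next branch or the final hair.

The associated graded differential is the coboundary from vertices to edges, with nonzero coefficients. It is injective, by induction on the distance from the open end. Its cokernel is either zero for all $\Gamma_0$ or a line for all $\Gamma_0$. In the second case it is spanned by the initial hair of a path, or by any edge of the cycle of a lollipop. Splittings of $\Gamma_0$ therefore act invertibly on it. So the next page is zero, or is a complex of the same kind with one branch fewer.
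\end{proof}

The functor $W$ selects paths and lollipops for us.

\begin{lemma}\label{explore}
Let $v$ be a hair attached to a vertex of $G$. Then $W(G)=\bigoplus_\gamma W_\gamma(G)$, where $\gamma$ runs over the paths and lollipops in $G$ that start at $v$. This decomposition is compatible with all splittings.
\end{lemma}

\begin{proof}
For any $i\in H_z$, the marks $[h]$ with $h\ne i$ form a basis of $W(H_z)$. Enter the first vertex through $i=v$, expand in this basis, and leave through the marked half-edge. Repeat until the walk leaves through a hair or returns to a visited vertex. This gives the decomposition.

Now split a vertex of $\gamma$ into $z_1$ and $z_2$, with the mark at $z_1$. Then $z_2$ is marked toward $z_1$. If $\gamma$ arrives at a half-edge of $z_2$, it continues along the new edge and keeps its shape. Otherwise $z_2$ lies outside $\gamma$, and we get the splitting map of $W_\gamma$.
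\end{proof}

\subsection{The vanishing theorem}
The induction needs more general boundary conditions. A \emph{frame} $\Phi$ is a graph with inputs and outputs, together with a map from a finite set $H$ to its vertices. Let $G$ run over the stable graphs with hair set $H$ in which every component has a hair. Such a graph may be disconnected, and a component may be a bare edge between two hairs. Attach the hairs to $\Phi$, and put $\Gamma=G\cup\Phi$.

Let $C_\Phi$ be the graph complex on these $G$ with coefficients $O(\Gamma)\otimes W(G)^{\otimes n}$. If $\Phi$ has one vertex for each hair, bearing one input or one output, then $K_n$ is a direct summand of $C_\Phi$.

\begin{prop}\label{main}
The homology of $C_\Phi$ is concentrated in degree zero
\begin{enumerate}
\item[(a)] on the summand spanned by forests, in both cases and for all $n\ge0$;
\item[(b)] on the whole complex, in the Lie case with $n\ge1$.
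\end{enumerate}
\end{prop}

\begin{proof}
We induct on the weight, for all frames at once. Weight zero is trivial. Each weight is finite-dimensional, so all the filtrations below are finite. The differential preserves the components of $G$, so we may fix their hair sets and weights. Choose a hair $v$ on a component that has a vertex.

\emph{Step 1: freezing.} Suppose each graph comes with a \emph{core}: a path, cycle or lollipop that is followed through splittings. Let $G'$ be the graph formed by the remaining vertices, with one new hair for each branch. A branch that is a hair of $G$, or two branches that form an edge, give a bare edge of $G'$.

A splitting either lengthens the core, splits a vertex of $G'$, or raises the weight of $G'$. Filtering by the weight of $G'$ removes the third kind. We may label the branches, since taking coinvariants of a finite group is exact.

Suppose that each tensor factor of the coefficients is constant along the core or is covered by Lemma \ref{free}. Pass to the associated graded complex for these factors, one after another, and cut the core at all the frozen edges. The result is a direct sum of tensor products of three things:
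\begin{itemize}
\item a vector space in degree zero;
\item for each piece of the core, the complex that lengthens this piece;
\item the complex $C_{\Phi'}$ of the graphs $G'$, or a direct summand of it.
\end{itemize}
The frame $\Phi'$ is $\Phi$ together with the core, whose edges are contracted or deleted as prescribed by the factor $O$. The weight of $G'$ is smaller than that of $G$. So if Lemma \ref{slide} applies to every piece, the homology is concentrated in degree zero.

\emph{Step 2: paths.} For (a), choose a second hair in the component of $v$, and take the unique path between the two as the core. Step 1 applies, and $G'$ is again a forest.

For (b), decompose the first factor $W$ by Lemma \ref{explore}. On the summand where $\gamma$ is a path, Step 1 applies with core $\gamma$. It remains to treat the summand where $\gamma$ is a lollipop. Let $\cC$ be its cycle.

\emph{Step 3: cutting the cycle.} Filter each of the other $n-1$ factors $W$ by its subfunctor $W_\cC\oplus W_\cC$. Consider a graded piece that contains a factor $\widetilde W$, and take $\cC$ as the core. Lemma \ref{free} for this factor freezes a nonempty set $F$ of edges. The rest of $\cC$ is a forest, on which Lemma \ref{free} applies to $O$. It also applies to any further factors $\widetilde W$, while $W_\gamma$ and $W_\cC$ are constant along $\cC$. All pieces are paths. On $G'$, the factor $W_\gamma$ is the summand of $W(G')$ in Lemma \ref{explore} that belongs to the stem. So Step 1 applies.

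We are left with the coefficients $O\otimes W_\gamma\otimes W_\cC^{\otimes(n-1)}$. If $O$ is replaced by $\widetilde O$, the same argument gives homology in degree zero only, because $\widetilde O$ freezes an edge of $\cC$. By \eqref{ext}, it suffices to show that there is no homology in degrees $\ge2$ when $O$ is replaced by $O(\Gamma/\cC)$.

\emph{Step 4: the stem.} Take $\gamma$ as the core and filter by the weight of $G'$. Let $s$ be the vertex of $\Gamma/\cC$ that comes from $\cC$. Along the stem, Lemma \ref{free} applies to the factors $W_\cC=W_s$. It applies to $O(\Gamma/\cC)$ except when $s$ is univalent, and in that case $O(\Gamma/\cC)=0$.

To repair this, let $\overline\Gamma$ be $\Gamma/\cC$ with the last edge of the stem also contracted if $s$ is univalent and the stem is nonempty. Put $\widehat O(\Gamma)=O(\overline\Gamma)$. Let $\widehat O_0\subset\widehat O$ be the subfunctor supported on the graphs where $s$ is univalent. Then
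\[
0\to\widehat O_0\to\widehat O\to O(\Gamma/\cC)\to0
\]
is exact. Lemma \ref{free} applies to the stem of $\overline\Gamma$. For $\widehat O$, the pieces are paths and one lollipop. The same is true for $\widehat O_0$, where the last edge of the stem is frozen as well. By Step 1 both complexes have homology in degree zero only. Hence the quotient has homology in degrees $0$ and $1$ only.
\end{proof}

This proves part (1) of Theorem \ref{B}, and part (2) for $n\ge1$. Part (2) for $n=0$ is the theorem of \cite{MaV,V}.

\section{Comparison between the associative and Lie cases}

\subsection{A class in loop order one}
In a ribbon graph, a branch inside a cycle cannot slide onto a stem outside it. So Lemma \ref{slide} is not available for ribbon lollipops, and the obstruction is real.

\begin{theorem}\label{loop}
In the associative case, $H_1(K_n)\ne0$ in loop order one with two inputs and two outputs, for every $n\ge0$.
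\end{theorem}

\begin{proof}
A connected ribbon graph of loop order one thickens to an annulus. We work in the direct summand where each boundary circle carries one input and one output, with fixed labels. Direct the cycle $\cC$ so that the first circle is on its left. On each side, the two hairs are attached either to $\cC$ or to a \emph{cherry}, that is, to a trivalent vertex joined to $\cC$ by an edge.

On these graphs the constant functor $\kk$ is a direct summand of $W$. Indeed, apply Lemma \ref{explore} to a hair on the first circle, and take the lollipop $\gamma$ that follows $\cC$. The only possible vertex outside $\gamma$ is a cherry on the second side. It is created with its mark toward $\cC$, and the mark at a fixed one of its hairs spans a natural complement. So it suffices to treat $n=0$.

Apply Step 1 of the last proof with core $\cC$ and coefficients $\widetilde O$. The pieces are paths and $G'$ is a forest. Hence $C(\widetilde O)$ has homology in degree zero only, and \eqref{ext} gives
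\[
H_1(C(O))\cong H_2\bigl(C(O(\Gamma/\cC))\bigr).
\]

If $\Gamma$ has no cherry, $O(\Gamma/\cC)$ is one-dimensional. If $\Gamma$ has one or two cherries, there are two admissible orientations: the edges of $\Gamma/\cC$ run from the first side to the second, or the other way. The sum of all orientations spans a constant subfunctor, and the first of the two orientations spans a complement. Let $U_i\subset C(\kk)$ be the subcomplex of graphs with a cherry on side $i$. Then
\[
C(O(\Gamma/\cC))=C(\kk)\oplus(U_1+U_2),
\]
and we must show that $H_2(U_1+U_2)\ne0$.

Suppose a boundary circle has two hairs, and erase one of them as in Lemma \ref{slide}. Its positions form an open interval, whose two end cells are the two possible cherries. Each end cell spans the cokernel. So the subcomplex containing a given cherry is quasi-isomorphic to the whole complex, and it is isomorphic to the complex with one hair fewer. With one hair on each circle there are two graphs, of degrees $0$ and $1$. The two splittings of the second give the first with opposite signs, so $H_0=H_1=\kk$.

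It follows that $H_1(C(\kk))=\kk$. Each $U_i$ is a direct sum of two complexes, and $U_1\cap U_2$ is a direct sum of four, all quasi-isomorphic to $C(\kk)$ by inclusion. Consider the maps
\[
\kk^4=H_1(U_1\cap U_2)\xrightarrow{\ \alpha\ }H_1(U_1)\oplus H_1(U_2)=\kk^4\longrightarrow H_1(C(\kk))=\kk ,
\]
where $\alpha$ is the Mayer--Vietoris map. Their composite is zero and the second map is onto. So $\alpha$ is not surjective, and hence not injective. Its kernel is the image of $H_2(U_1+U_2)$, which is therefore nonzero.
\end{proof}

\subsection{Koszulness of the four bialgebras}
We use the following form of Koszulness \cite{G,V,MeV}. A quadratic dioperad or properad is Koszul if and only if it has a quasi-free resolution whose generators of degree $j$ have weight $j+1$. The generators of $K_n$ have this property. So parts (1) and (2) of Theorem \ref{B} give its positive statements about Koszulness. The next corollary completes the proof of that theorem.

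\begin{coro}
For $\cP_0=\As$ and every $n\ge0$, the properad of $\cP_n$-bialgebras is not Koszul.
\end{coro}

\begin{proof}
We first show that $H_1(K_n)=0$ in weight at most three. Trees are covered by Proposition \ref{main}. Any other graph of degree one with $O\ne0$ has two vertices joined by two edges, and its four-valent vertex carries two hairs.

If these hairs lie on the same side of the cycle, split them off as a cherry. This is injective on coefficients by Lemma \ref{dc}, and the result comes from no other graph with $O\ne0$. So such a graph does not occur in an element of $\ker\partial$.

Otherwise split the graph into a triangle $\Gamma$. Only two contractions $\Gamma/e$ and $\Gamma/e'$ have the two hairs on opposite sides. Since $\Gamma/\{e,e'\}$ has a self-loop, Lemma \ref{free} shows that $O(\Gamma/e)$ and $O(\Gamma/e')$ embed in $O(\Gamma)$ with zero intersection. The splitting maps of $W$ are injective, so these graphs do not occur either.

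Now suppose that a resolution as above exists. It agrees with $K_n$ in degrees $0$ and $1$. Its generators of degree $2$ have weight three, so their boundaries are already boundaries in $K_n$. Hence $H_1(K_n)=0$, contrary to Theorem \ref{loop}.
\end{proof}

Table 1 lists the outcome for the four bialgebras of \cite[Section 5]{B1}. In each of the two pairs of rows, Theorem \ref{duality} identifies the second kind of bialgebra with the conical bialgebras of the first kind.

\begin{table}[ht]
\caption{The four bialgebras up to homotopy}
\begin{tabular}{|l|l|c|c|}
\hline
Bialgebra & Double construction & Koszul dioperad & Koszul properad\\ \hline
ASI & Frobenius algebra & yes & no\\
dendriform D- & Connes cocycle & yes & no\\ \hline
Lie & Manin triple & yes & yes\\
pre-Lie & parak\"ahler Lie algebra & yes & yes\\ \hline
\end{tabular}
\end{table}

\begin{remark}
Theorem \ref{A} holds for all the operads of Section 2, whereas Theorem \ref{B} covers $\As$, $\Lie$ and their iterated splittings. We do not give a criterion for an arbitrary Koszul cyclic operad, and we do not compute the full homology of $K_n$ in the associative case.
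\end{remark}

\end{document}
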